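\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\I{{\mathbb I}}
\newcommand\Sp{{\mathbb S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}

\begin{document}
\title{Renewal theory for perpetuities and random matrix products
without irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Blackwell's renewal theorem is established for products of independent
identically distributed invertible matrices with no irreducibility,
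no proximality and no gap in the Lyapunov spectrum.
If all vectors grow at the same non-zero rate, then a first logarithmic moment
suffices, and the renewal measure is asymptotically scale invariant
if and only if two obstructions are absent.
One is the familiar lattice case. The other is a resonance caused by Jordan
blocks; it has no scalar analogue and can make Blackwell's theorem fail.
If there are slower vectors, then a second moment suffices and its order
cannot be lowered. We deduce a renewal theorem for transient perpetuities
and local subexponential asymptotics for stable ones, in every dimension.

60K05, 60K15, 60B20, 60H25;
renewal theorem,
products of random matrices,
Choquet--Deny theorem,
perpetuity,
Markov chain,
subexponentiality

\section{Introduction}

Consider a random invertible $d\times d$ matrix $A$ and a random vector $B$
in the Euclidean space $V=\R^d$, together with independent copies
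$(A_k,B_k)$ of this pair. Put
$$
\Pi_{k,n}:=A_n\cdots A_{k+1},\qquad \Pi_n:=\Pi_{0,n},\qquad
\kappa:=\log\max(\|A\|,\|A^{-1}\|).
$$
We always assume that $\E\kappa<\infty$, that $\E\log(1+|B|)<\infty$,
and that the top Lyapunov exponent $\lambda:=\lim n^{-1}\log\|\Pi_n\|$
is not zero. We write $a:=|\lambda|$. For each fixed $n$, the perpetuity
$$
D_n\ :=\ \sum_{k=1}^n A_1\cdots A_{k-1}B_k
$$
has the same distribution as the Markov chain $X_n=A_nX_{n-1}+B_n$, $X_0=0$.
If $\lambda<0$, then $D_n$ converges a.s.\ to a limit $D_\infty$.

For $d=1$, Korshunov \cite{K2016} treats $\log|X_n|$ as an asymptotically
homogeneous in space Markov chain. Far from the origin it moves like
a random walk, and it inherits from that walk its tail asymptotics
and its renewal theorem. For $d>1$ the limiting object is the chain
$\Pi_nv$ on $V\setminus\{0\}$. The first thing that one needs to know
about it is whether Blackwell's theorem holds, that is, whether for $h>0$
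\begin{equation}\label{Bl}
\sum_{n=0}^\infty\P\{\log|\Pi_nv|\in(x,x+h]\}\ \to\ \frac ha
\quad\mbox{as }\lambda x\to\infty.
\end{equation}

Kesten \cite{Kesten1973,Kesten1974} developed this theory for non-negative
matrices some product of which is strictly positive.
Guivarc'h and Le Page \cite[Theorem B]{GLP} proved the renewal theorem
for strongly irreducible and proximal matrices with $\E\kappa<\infty$.
Similarities are treated by Buraczewski et al.\ \cite{BDGHU}.
See also Grama et al.\ \cite{GQX} for a local limit theorem
under strong irreducibility without proximality.
Recently Barrientos and Malicet \cite{BM}, building on Aoun and
Guivarc'h \cite{AG}, obtained \eqref{Bl} without irreducibility,
provided that the top exponent is simple and $\kappa$ has an exponential moment.
Simplicity makes the directions of different trajectories merge.
This is lost already for triangular matrices with two diagonal entries
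of the same, maximal, logarithmic mean, and we know of no general renewal
theorem for reducible matrices whose top exponent is multiple.
Our aim is to prove one.

We use the following facts from Furstenberg and Kifer \cite{FK} and
Hennion \cite{Hennion}. The Lyapunov spectrum of block triangular matrices
is the union, with multiplicities, of the spectra of the diagonal blocks.
There is a largest invariant subspace $L$ on which the top exponent
is less than $\lambda$, and $n^{-1}\log|\Pi_nv|\to\lambda$ a.s.\ for every
$v\notin L$. For the matrices induced on $V/L$ the corresponding subspace
is $\{0\}$. The case $L=\{0\}$ includes all block triangular matrices
whose irreducible diagonal blocks have a common top exponent.

Let $\Sp$ be the unit sphere. A measure on $\Sp$ is called stationary if it
is so for the chain $u\mapsto Au/|Au|$. As in Markov renewal theory
(Shurenkov \cite{Sh}), we call $A$ {\it lattice} if there are
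a real $\theta\ne0$, a stationary distribution $\nu$ and a bounded Borel
function $f:\Sp\to\mathbb C$, not $\nu$-a.e.\ zero, such that
\begin{equation}\label{lattice}
|Au|^{i\theta}f(Au/|Au|)\ =\ f(u)\quad\mbox{a.s., for $\nu$-a.e. }u.
\end{equation}
For $d=1$ this says that $\log|A|$ is concentrated on some $c\Z$.

The second obstruction appears to be new. For $u\ne0$ and $w\in V$ put
\begin{equation}\label{bracket}
[u,w]\ :=\ \Bigl(\frac u{|u|},\ \frac{w-u\log|u|}{|u|}\Bigr)\in\Sp\times V.
\end{equation}
This is unchanged if $(u,w)$ is replaced by $e^t(u,w+tu)$, so $[u,w]$
encodes the curve $t\mapsto e^t(w+tu)$ up to a shift of $t$.
We call $A$ {\it resonant} if the Markov chain $(u,w)\mapsto[Au,Aw]$
on $\Sp\times V$ has a stationary distribution. The simplest example is
$$
A=e^\xi\begin{pmatrix}1&0\\ \xi&1\end{pmatrix},
$$
which preserves the curve $e^t(1,t)$ whatever the distribution of $\xi$.
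The logarithm of the norm does not grow at a constant speed along this curve.

Section \ref{sec:inv} contains the main result: for $L=\{0\}$, these two
are the only obstructions to scale invariance.
The proof uses no contraction of directions. Inserting a word $\gamma^k$
at a random place in a long product hardly changes the distribution of the
sequence of matrices, while, by the Cayley--Hamilton theorem,
the resulting vector is a linear recurrence sequence in $k$.
The two obstructions come from the semisimple and the unipotent part
of this recurrence. In Section \ref{sec:spec} we exclude them by conditions
on eigenvalues. Section \ref{sec:ren} gives \eqref{Bl} for arbitrary $L$,
its version for transient perpetuities, and two counterexamples.
Section \ref{sec:sub} deals with stable perpetuities in the heavy-tailed case.
Singular matrices and the case $\lambda=0$ are not covered.

\section{Invariant measures of the limiting chain}
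\label{sec:inv}

In this section $L=\{0\}$. Define the level of a vector by
$\ell(y):={\rm sign}(\lambda)\log|y|$, so that it grows at rate $a$,
and call the sets $\{x<\ell\le x+1\}$ {\it shells}.
Let $U_v:=\sum_{n\ge0}\P\{\Pi_nv\in\cdot\}$ and $U_\nu:=\int U_v\,\nu(dv)$.
A measure $m$ on $V\setminus\{0\}$ is called
{\it bounded} if its values on shells are bounded,
{\it invariant} if $m=\int\P\{Ay\in\cdot\}\,m(dy)$,
and {\it homogeneous} if it is preserved by all dilations $y\mapsto ty$, $t>0$.
In the coordinates $y=e^xu$, the bounded homogeneous invariant measures are
$\nu(du)\,dx$ with $\nu$ finite and stationary.
Let $\Gamma$ be the semigroup generated by the identity $I$ and the support of $A$.

\begin{Theorem}\label{thm:main}
Suppose that $L=\{0\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is neither lattice nor resonant;
\item[(ii)] every bounded invariant measure is homogeneous;
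\item[(iii)] $U_{tv}(f)-U_v(f)\to0$ as $\ell(v)\to-\infty$,
for all $t>0$ and $f\in C_c(V\setminus\{0\})$.
\end{enumerate}
They imply \eqref{Bl} uniformly in $v\in\Sp$, with any norm in place of $|\cdot|$.

If $A$ is non-lattice and maps a pointed polyhedral cone into itself,
then every bounded invariant measure carried by this cone is homogeneous,
whether or not $A$ is resonant.
\end{Theorem}

For $d=1$, (ii) is the theorem of Choquet and Deny \cite{CD}, and like them
we argue through extreme points. That an inserted word is not felt in the limit
is also the idea behind the lemma of Guivarc'h and Raugi \cite{GR}
quoted in the next section.

We need three lemmas. The first two also apply to the diagonal action of $A$
on any power $V^k$, which has the same $\kappa$ and $\lambda$ and again has $L=\{0\}$.

\begin{Lemma}\label{l:lln}
For every $\varepsilon>0$ there is a function $\psi(s)\downarrow0$ such that,
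for all $y\ne0$,
$$
\P\{|\ell(\Pi_ny)-\ell(y)-an|>s+\varepsilon n\mbox{ for some }n\ge0\}
\ \le\ \psi(s).
$$
If $\E\kappa^2<\infty$, then $\psi$ may be taken integrable.
\end{Lemma}

\begin{proof}
Every limit point of $n^{-1}\E\log|\Pi_nu_n|$, $u_n\in\Sp$, has the form
$\int\E\log|Au|\,\nu(du)$ with a stationary distribution $\nu$.
By the ergodic theorem such an integral equals $\lambda$.
Hence there is an $N$ such that the increments $\zeta_i$ of $\ell(\Pi_ny)$
over successive blocks of length $N$ have conditional means within
$\varepsilon N$ of $aN$. Also $|\zeta_i|\le\eta_i$, the sum of the $\kappa_n$
over the block. Choose $c$ with $\E\{\eta_1;\eta_1>c\}\le\varepsilon$,
and let $M_i$ be the martingale obtained by centring the variables
$\zeta_i\I\{\eta_i\le c\}$. Then
$|\ell(\Pi_ny)-\ell(y)-an|-5\varepsilon n$ does not exceed
$$
{\rm const}+\sup_i\,(|M_i|-\varepsilon i)
+\sup_i\sum_{j\le i}(\eta_j\I\{\eta_j>c\}-2\varepsilon).
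$$
The first supremum has an exponential tail uniformly in $y$,
by the Azuma--Hoeffding inequality. The second is the maximum of a random walk
with negative drift. It is finite, and it has finite mean if
$\E\kappa^2<\infty$ \cite{KW}.
\end{proof}

So, after a visit to a shell, the chain leaves it for ever within a bounded time
with probability at least $1/2$. Therefore, uniformly over
starting points and shells,
\begin{equation}\label{visits}
\E(\mbox{number of visits to a shell})^2\ \le\ C.
\end{equation}
The overshoot over a level $x\ge\ell(y)$ then exceeds $s$ with probability
at most $C\sum_{j\ge0}\P\{\kappa>s+j\}$. Together with Lemma \ref{l:lln}
and \eqref{visits} this gives
\begin{equation}\label{elem}
U_y\{x<\ell\le x+h\}\ \sim\ h/a\quad\mbox{as }h\to\infty,
\mbox{ uniformly in $y$ and }x\ge\ell(y).
\end{equation}
Let $\cM=\cM(V)$ be the set of vague limits on $V\setminus\{0\}$ of sequences
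$U_{\nu_i}$, where the $\nu_i$ are distributions under which $\ell\to-\infty$
in probability. It is convex and vaguely compact.

\begin{Lemma}\label{l:paths}
The bounded invariant measures are exactly the measures $cm$ with $c\ge0$
and $m\in\cM$. For $m\in\cM$ there is a random sequence $Y_n$, $n\in\Z$,
such that $\ell(Y_n)\to\pm\infty$ as $n\to\pm\infty$ and
$m=\sum_n\P\{Y_n\in\cdot\}$. With $\tau_x:=\min\{n:\ell(Y_n)>x\}$ we have
$\tau_0=0$, and from each $\tau_x$ onwards $Y$ moves as the chain $y\mapsto Ay$.
\end{Lemma}

\begin{proof}
Elements of $\cM$ are bounded by \eqref{visits}. For $f\in C_c(V\setminus\{0\})$
the function $\E f(Ay)$ is continuous and is $O(\P\{\kappa\ge|\ell(y)|-C\})$,
which is summable over shells. So we may pass to the limit in
$U_{\nu_i}(f)=\nu_i(f)+\int\E f(Ay)U_{\nu_i}(dy)$, and invariance follows.

Conversely, let $m\ne0$ be bounded and invariant. Let $\Q$ be the
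$\sigma$-finite shift invariant Markov measure on two-sided paths with
marginal $m$. Almost every path has $\ell(Y_n)\to\infty$ as $n\to\infty$.
A visit to a given shell at time $0$ is an event of finite $\Q$-measure.
So is a jump across a given level at time $0$, with a bound independent
of the level, because $\E\kappa<\infty$.
An event of finite measure that occurs finitely often in the future
also does so in the past, $\Q$-a.e.; indeed, on any shift invariant set
of paths, its first and its last occurrence at time $0$ have equal measures.
Thus $\ell(Y_n)$ tends to $+\infty$ or to $-\infty$ as $n\to-\infty$.

Consider paths of the first kind that enter $\{\ell\le x\}$ for the first time
at time $0$. Shifting them to their first entrance to $\{\ell\le2s\}$,
$s>|x|+1$, we bound their measure by
$$
\Q\{\ell(Y_{-1})>2s,\ \ell(Y_0)\le s\}+C\psi(s-x-1),
$$
which tends to $0$ as $s\to\infty$. So almost every path comes from $-\infty$.
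The restriction of $\Q$ to $\{\tau_0=0\}$ has finite mass $c$, and after
normalisation it defines a sequence $Y$ with the required properties for $m/c$.
If $\nu_x$ is the law of $Y_{\tau_x}$, then $m=cU_{\nu_x}$ on $\{\ell>x\}$.
Letting $x\to-\infty$ we get $m/c\in\cM$.
\end{proof}

We call $c$ the {\it flux} of $cm$. By \eqref{elem} it is determined by
the measure and is additive. Consequently, if $m$ is an extreme point of $\cM$,
then every invariant measure $m'\le m$ is a multiple of $m$.

Let $\cA$ be the algebra spanned by $\Gamma$, and let $\cE$ be the space of
linear maps $Z:\cA\to V$. With the action $(AZ)(b)=A(Z(b))$ it is a power of $V$.
The {\it growth rate} of a sequence $z_k$ is $\limsup_{k\to\infty}|z_k|^{1/k}$.
Images of measures under linear maps are always restricted to the complement
of the origin.

\begin{Lemma}\label{l:insert}
For every $m\in\cM(V)$ there is an $\widehat m\in\cM(\cE)$ such that
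\begin{enumerate}
\item[(a)] for each $g\in\Gamma$, the image of $\widehat m$ under
$Z\mapsto Z(g)$ is at most $m$;
\item[(b)] for some $g_1,\gamma,g_2\in\Gamma$, the growth rate of
$Z(g_1\gamma^kg_2)$ differs from $0$ and $1$ on a set of
positive $\widehat m$-measure.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m=\lim U_{\nu_i}$. For $y\in V$ define $Z_y\in\cE$ by $Z_y(b)=by$.
Let $Y_j=\Pi_jY_0$ with $Y_0$ of law $\nu_i$, and let $\nu_{i,K}$ be the average
of the laws of $Z_{Y_j}$ over $0\le j<K$. Along suitable subsequences,
$$
\widehat m\ :=\ \lim_{K\to\infty}\lim_{i\to\infty}U_{\nu_{i,K}}
$$
exists and belongs to $\cM(\cE)$.

(a) Let $g$ be a product of $p$ elements of the support of $A$, and let $G$
be a neighbourhood of $g$. Then $q:=\P\{\Pi_p\in G\}>0$.
Let $g'$ have the law of $\Pi_p$ given $\Pi_p\in G$. The variable
$$
F_K\ :=\ \frac1{qK}\sum_{j<K}\I\{\Pi_{j,j+p}\in G\}
$$
tends to $1$ in $L^2$. For non-negative $f\in C_c(V\setminus\{0\})$,
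\begin{eqnarray*}
\int\E f(Z(g'))\,U_{\nu_{i,K}}(dZ)
&=& \frac1{qK}\sum_{j<K}\E\Bigl\{\sum_{n\ge j+p}f(Y_n);\ \Pi_{j,j+p}\in G\Bigr\}\\
&\le& \E F_K\sum_{n\ge0}f(Y_n)\ \le\ U_{\nu_i}(f)+C_f\|F_K-1\|_2,
\end{eqnarray*}
by \eqref{visits}. The integrand on the left is continuous and non-negative,
so in the limit $\int\E f(Z(g'))\,\widehat m(dZ)\le m(f)$.
Now shrink $G$ to $g$ and use Fatou's lemma.

(b) If $\lambda<0$, take $g_1=I$, a $\gamma$ with $\|\gamma\|<1$,
and a $g_2$ with $\widehat m\{Z(g_2)\ne0\}>0$.
On this set the rate is less than $1$, and it is positive since $\gamma$ is invertible.

Let $\lambda>0$. Denote by $\cE_0$ the subspace of those $Z$ for which
all sequences $Z(g_1\gamma^kg_2)$ have growth rate at most $1$.
Finitely many triples suffice to define it, so it is enough to show
that $\widehat m(\cE_0)=0$.

The common kernel $\cI$ of all $Z\in\cE_0$ is a two-sided ideal of $\cA$.
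Left multiplication by any $\gamma\in\Gamma$ has spectral radius at most $1$
on $\cA/\cI$. On each complex composition factor of $\cA/\cI$, the semigroup
$\Gamma$ therefore has bounded traces. By Burnside's theorem it spans
all matrices there, so it is bounded. Hence the top exponent on $\cA/\cI$
is at most $0$, and $\lambda$ has the same multiplicity on $\cI$ as on $\cA$.
By Oseledets' theorem, $\cA$ is then the sum of $\cI$ and the random subspace
of those $b$ for which $\Pi_nb$ has exponent less than $\lambda$.
So there are a constant $\delta>0$ and a random $P\in\cI$ such that,
a.s.\ for all large $n$,
$$
\|\Pi_n(I-P)\|\ \le\ e^{(\lambda-2\delta)n}.
$$
For $Z=\Pi_nZ_y$ we have $Z(b)-Z(Pb)=\Pi_n(I-P)by$, where $Pb\in\cI$,
while $Z(I)=\Pi_ny$. Fix $\varepsilon>0$. By Lemma \ref{l:lln}
there are $n_0$ and $c$, independent of $y$, such that with probability
at least $1-\varepsilon$
$$
\|Z\|\ \le\ 2\|P\|\,\|Z|_\cI\|\ \le\ c\,\|Z|_\cI\|\quad\mbox{for all }n\ge n_0.
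$$
The first $n_0$ steps make no contribution to $\widehat m$.
By \eqref{visits}, the open set $\{\|Z\|>c\|Z|_\cI\|\}$ thus has
$\widehat m$-measure at most $C\sqrt\varepsilon$ in each shell.
It contains $\cE_0\setminus\{0\}$, and $\varepsilon$ is arbitrary.
\end{proof}

We shall also use Furstenberg's observation \cite{F}. For an ergodic stationary
distribution $\nu$, consider the subspaces of least dimension that have
positive mass. Those of maximal mass among them are finitely many,
are permuted by $\Gamma$, and together carry $\nu$.
If $V_0$ is one of them, then by compactness
\begin{equation}\label{nondeg}
\sup_{M}\ \nu\{u\in V_0:|Mu|\le\delta\|M\|\}\ \to\ 0\quad\mbox{as }\delta\to0,
\end{equation}
where $M$ runs over the non-zero linear maps from $V_0$ to $V$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Lemma \ref{l:paths} and the Krein--Milman theorem,
(ii) follows once we show that an extreme point $m$ of $\cM(V)$ is homogeneous.
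This takes three steps.

{\it Step 1: a shift invariant measure on recurrence sequences.}
Take $\widehat m$, $g_1$, $\gamma$, $g_2$ from Lemma \ref{l:insert}.
Let $T$ be the shift, $(Tz)_k=z_{k+1}$, and let $\cR\cong V^d$ be the space
of $V$-valued sequences $(z_k)_{k\in\Z}$ annihilated by $\chi(T)$,
where $\chi$ is the characteristic polynomial of $\gamma$.
The sequence $Z(g_1\gamma^kg_2)$ belongs to $\cR$.
Decompose $\cR=\oplus_r\cR_r$ according to the moduli $r$ of the eigenvalues of $T$.
The projections commute with $T$ and $A$, and the growth rate of $z$
is the largest $r$ for which its component in $\cR_r$ is not zero.

For some $r\ne0,1$, the image of $\widehat m$ in $\cR$, restricted to
sequences of growth rate $r$, is a non-zero invariant measure $\sigma_0$.
Its images under $z\mapsto z_k$, $k\ge0$, are at most $m$.
So $\sigma_0$ is bounded and lies in $c\cM(\cR)$ for some $c>0$.
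This compact convex set is preserved by $T$.
Let $\sigma$ be a limit point of $K^{-1}\sum_{k<K}T^k\sigma_0$.
Then $\sigma\in c\cM(\cR)$ and $T\sigma=\sigma$.
The image of $\sigma$ under $z\mapsto z_0$ is invariant and at most $m$.
It is not zero, since all coordinates have the same image.
By extremality it equals $c_1m$ with $c_1>0$.

We claim that $\sigma$ is carried by $\cR_r$. Let $Y_n$ be the sequence
of Lemma \ref{l:paths} for $\sigma_0/c$, and write $Y_n=Y_n'+Y_n''$,
where $Y_n'\ne0$ is the component in $\cR_r$. For some $\delta>0$ and all large $k$,
$$
|T^kY_n''|/|T^kY_n'|\ \le\ e^{-2\delta k}|Y_n''|/|Y_n'|.
$$
If $T^kY_n$ lies in a fixed shell, then $|\ell(Y_n)|<bk$ with a constant $b$.
Apply Lemma \ref{l:lln} with $s=\varepsilon k$, from the time $\tau_{-bk}$ on,
to $Y$, to $Y'$ and (unless it vanishes) to $Y''$.
With probability tending to $1$, all such times $n$, and also the time $0$,
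occur within $Ck$ steps after $\tau_{-bk}$, where $C$ does not depend on
small $\varepsilon$. During these steps $\log(|Y_n''|/|Y_n'|)$ varies by at most
$4\varepsilon(1+C)k$, which is less than $\delta k$ for small $\varepsilon$.
So at all such times
$$
|T^kY_n''|/|T^kY_n'|\ \le\ e^{-\delta k}|Y_0''|/|Y_0'|.
$$
Events of small probability contribute little to $T^k\sigma_0$,
by \eqref{visits} for the chain $T^kY_n$. The claim follows.

On $\cR_r$ write the Jordan decomposition $T=rOe^\cN$.
Here $\cN$ is nilpotent, the powers of $O$ are dense in a compact abelian
group $\cO$, and $O$ and $\cN$ commute with each other and with $A$.

{\it Step 2: the unipotent part produces a resonance.}
Suppose that $\sigma\{\cN z\ne0\}>0$. Choose $q\ge1$ for which the invariant set
$\{\cN^qz\ne0,\ \cN^{q+1}z=0\}$ has positive measure, and on this set put
\begin{equation}\label{uw}
u:=\cN^qz,\qquad w:=(\log r)\,\cN^{q-1}z.
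\end{equation}
Restrict $\sigma$ to this set and average it over $\cO$. We get a bounded
invariant measure preserved by $T':=re^\cN$. Since $r\ne1$, the quotient of
$\cR_r\setminus\{0\}$ by the powers of $T'$ is compact, and our measure
induces a finite stationary measure on it. For some $j$, the invariant set
where the coordinate $u_j$ is not zero has positive measure.
The map $T'$ sends $(u_j,w_j)$ to $r(u_j,w_j+u_j\log r)$,
so $[u_j,w_j]$ is a function on this part of the quotient.
Its law is stationary for the chain on $\Sp\times V$.
This contradicts (i). Hence $\cN z=0$ for $\sigma$-a.e.\ $z$.

{\it Step 3: the semisimple part produces a lattice.}
Now $rO$ preserves $\sigma$. So the image $g\sigma$ of $\sigma$ under
$z\mapsto e^toz$ depends only on the class $g$ of $(t,o)$ in the compact
abelian group
$$
\mathcal G\ :=\ (\R\times\cO)/\langle(\log r,O)\rangle.
$$
The image of $\R$ is dense in $\mathcal G$. Let $m_g$ be the image of $g\sigma$
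under $z\mapsto z_0$; it is an invariant measure. For $g$ in the image of $\R$
it is a dilate of $c_1m$. By Fatou's lemma every $m_g$ is dominated by a limit
of such dilates, so it is bounded and has flux at most $c_1$.

The Haar average $\overline m:=\int m_g\,dg$ is homogeneous,
$\overline m=\nu(du)\,dx$. A non-trivial character $\varphi$ of $\mathcal G$
restricts to $e^{i\theta t}$ on $\R$, with $\theta\ne0$.
The complex measure $\int\varphi(g)m_g\,dg$ is dominated by $\overline m$,
and dilation by $e^t$ multiplies it by $e^{-i\theta t}$.
Therefore it equals $e^{i\theta x}f(u)\nu(du)\,dx$ with $|f|\le1$.
Its invariance gives
$$
\int|f|^2d\nu\ =\ \int\E\,\overline{|Au|^{i\theta}f(Au/|Au|)}\,f(u)\,\nu(du).
$$
As $\nu$ is stationary, this is a case of equality in the Cauchy--Schwarz
inequality, and \eqref{lattice} holds. By (i), $f=0$.
Thus all non-trivial Fourier coefficients of $g\mapsto m_g$ vanish,
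and $m_g=\overline m$ for almost all $g$.
In particular, $\overline m$ has flux at most $c_1$.
Letting such $g$ tend to the identity, we get $c_1m\le\overline m$ by Fatou's lemma.
The difference has zero flux, so $c_1m=\overline m$. This proves (ii).

{\it The case of a cone.}
The elements of $\cM$ carried by the cone form a closed face.
For an extreme point $m$ of this face we have to complete Step 2 without
using non-resonance. For $\sigma$-a.e.\ $z$ all $z_k$ lie in the cone,
which is defined by finitely many linear inequalities $\phi\ge0$.
For each $\phi$ and for $z$ as in \eqref{uw},
$$
0\ \le\ \phi(z_k)\ =\ r^k\sum_{j\le q}\alpha_j(O^k)\frac{k^j}{j!},
\qquad \alpha_j(o):=\phi((o\cN^jz)_0).
$$
Let $k\to\pm\infty$. The highest $\alpha_j$ which does not vanish identically
on $\cO$ must be non-negative and have an even index.
The $\phi$ separate points, so $q$ is even. For each $\phi$, either
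$\alpha_q\equiv\alpha_{q-1}\equiv0$ or $\alpha_q$ has positive mean.
Hence, with $\overline u:=\int_\cO(ou)_0\,do$, the vectors
$c(z)\overline u\pm(ow)_0$ lie in the cone for some $c(z)$ and all $o\in\cO$.
This is preserved by $\Pi_n$. The cone is pointed, and the coordinates of $w$
are linear combinations of the vectors $(ow)_0$ and $(ou)_0$.
Therefore $|\Pi_nw|=O(|\Pi_nu|)$.

On the other hand, form $[u,w]$ in $\cR_r$ with an $\cO$-invariant norm.
The norm of $[u,w]$ is a function on the quotient by $T$, where $\sigma$
induces a finite stationary measure. So $[\Pi_nu,\Pi_nw]$ is tight.
Since $|\log|\Pi_nu||\to\infty$, \eqref{bracket} gives
$|\Pi_nw|/|\Pi_nu|\to\infty$ in probability, a contradiction.

{\it The remaining implications.}
If \eqref{lattice} holds, then
$(\sup|f|+{\rm Re}(e^{i\theta x}f(u)))\,\nu(du)\,dx$
is bounded and invariant but not homogeneous.

If $A$ is resonant, take an ergodic stationary distribution $\rho$ on
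$\Sp\times V$, with first marginal $\nu$. The image $m$ of $\rho(du,dw)\,dt$
under $e^t(w+tu)$ is invariant. It is bounded, because $t+\log|w+tu|$
has derivative at least $1/2$ outside an interval of length $4$.
Suppose that $m$ is homogeneous. Letting $t\to\infty$ shows that
$m=\nu(du)\,dx$. Then $w+tu$ lies, for almost all $t$, in one of Furstenberg's
subspaces for $\nu$. So $u$ and $w$ lie in the same one, $\rho$-a.s.
By \eqref{nondeg}, $|\Pi_nw|/|\Pi_nu|$ is tight. As above, stationarity forces
this ratio to tend to infinity. Thus (ii) implies (i).

By the definition and compactness of $\cM$, (iii) holds if and only if
all elements of $\cM$ are homogeneous. By Lemma \ref{l:paths} this is (ii).
Finally, under (ii) and by \eqref{elem}, every limit point of $U_{e^{-x}v}$,
$v\in\Sp$, $\lambda x\to\infty$, equals $a^{-1}\nu(du)\,dt$ for
a stationary distribution $\nu$. For any norm, such a measure gives mass $h/a$
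to the set where the logarithm of the norm lies in $(0,h]$,
and no mass to its boundary.
\end{proof}

\section{Spectral conditions}
\label{sec:spec}

Here we show how to check condition (i). The Zariski closure of $\Gamma$
is a group with finitely many components. Let $\Gamma^\circ$ be the part
of $\Gamma$ in the component of the identity; a fixed power of every
$\gamma\in\Gamma$ lies in $\Gamma^\circ$. Let $A^\circ:=\Pi_\tau$, where
$\tau$ is the first $n\ge1$ with $\Pi_n\in\Gamma^\circ$.
The top exponent of $A^\circ$ is $\lambda\E\tau$.
By a {\it block} we mean a composition factor of $V$ for $\Gamma^\circ$,
that is, an irreducible diagonal block in a block triangular form.
A block $W$ is {\it dominant} if $A^\circ$ has top exponent $\lambda\E\tau$ on it.
We denote the spectral radius of $\gamma$ on $W$ by $r_W(\gamma)$.

\begin{Theorem}\label{thm:spec}
(a) Suppose that, for each dominant block $W$, the numbers $\log r_W(\gamma)$
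generate a dense subgroup of $\R$ when $\gamma$ runs over those elements
of $\Gamma^\circ$ all of whose eigenvalues of modulus $r_W(\gamma)$ are real.
Then the matrix induced by $A$ on $V/L$ is non-lattice.

(b) Suppose that, for each dominant block $W$, there is a $\gamma\in\Gamma^\circ$
with $r_W(\gamma)\ne1$ all of whose eigenvalues of modulus $r_W(\gamma)$
are semisimple. Then the matrix induced by $A$ on $V/L$ is non-resonant.
\end{Theorem}

Condition (a) is Kesten's condition from \cite{Kesten1973}, imposed block by block.
For example, let $A=(a_{ij})$ be triangular. Both conditions hold if,
for each $i$ with $\E\log|a_{ii}|=\lambda$, the variable $\log|a_{ii}|$
is non-lattice and, with positive probability, $|a_{ii}|$ differs from $1$
and from all other $|a_{jj}|$.

Condition (b) always holds if the top exponent is simple. Indeed,
by Morris \cite{Morris} the spectral radii of the products attain the top
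exponent along a subsequence. These products eventually have a simple
leading eigenvalue, which belongs to the only dominant block.
This is why resonance is not seen in \cite{Kesten1973,GLP,BM}.

We use the following lemma of Furstenberg, Guivarc'h and Raugi \cite{GR};
see \cite[Lemma II.2.1]{BL}. Let $\rho$ be a stationary distribution for
a continuous action of $A^\circ$ on a second countable locally compact space,
and let $G_n:=A_1^\circ\cdots A_n^\circ$. Then there is a random distribution
$\rho_\omega$ with mean $\rho$ such that, a.s., $G_ng\rho\Rightarrow\rho_\omega$
for almost every $g$ with respect to the law of each $G_k$, $k\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:spec}]
We work in $V/L$ and denote this space by $V$.
Suppose that $A$ is lattice in part (a), and resonant in part (b).
In part (b), let $\rho$ be a stationary distribution on $\Sp\times V$.
In part (a), consider the compact space $(V\setminus\{0\})/e^{2\pi\Z/\theta}$
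and the function $F(y):=|y|^{i\theta}f(y/|y|)$ on it. Above each $u$ with
$f(u)\ne0$ there is exactly one point where $F>0$. By \eqref{lattice},
lifting $\nu$ to these points gives a stationary distribution $\rho$
carried by $\{F>0\}$.

In both parts $\rho$ is also stationary for $A^\circ$: adjoin to the chain
a uniformly distributed component of the Zariski closure, and induce on
the identity component. Replace $\rho$ by an ergodic component for $A^\circ$,
and let $\nu$ be the law of the direction $u$. By connectedness, Furstenberg's
subspaces reduce to a single $\Gamma^\circ$-invariant subspace $V_0$.
It carries $\nu$, and its proper subspaces have zero mass.
Let $V_1$ be a maximal proper invariant subspace of $V_0$, and put $W:=V_0/V_1$.
The block $W$ is dominant, because the distance from the direction to $V_1$
is a positive stationary sequence. Let $\nu_\omega$ be the law of the direction
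under $\rho_\omega$. Fix an $\omega$ for which the lemma applies,
$\nu_\omega(V_1)=0$ and, in part (a), $\rho_\omega\{F>0\}=1$.

Let $M\ne0$ be any limit of positive multiples of $G_n|_{V_0}$ along a subsequence.
It preserves $V_1$. As $\nu$ does not charge kernels, we get by continuity that
\begin{equation}\label{Mg}
Mg\nu=\nu_\omega\ \mbox{ on }\Sp,\quad\mbox{for all }g\in\Gamma^\circ.
\end{equation}
In particular, $M$ induces a non-zero map on $W$. Take $\gamma\in\Gamma^\circ$
and put $r:=r_W(\gamma)$. Since $W$ is irreducible, we can choose $g$ such that
$Mg$ does not annihilate the part of $W$ on which the eigenvalues of $\gamma$
have modulus $r$. Then $Mg\gamma^k$ has growth rate at least $r$.
If the rate were larger, some limit point of $Mg\gamma^k/\|Mg\gamma^k\|$
would map $V_0$ into $V_1$, and \eqref{Mg} would give $\nu_\omega(V_1)=1$.
So the rate is exactly $r$.

(a) Normalise $G_n$ by powers of $e^{2\pi/\theta}$. Then, as in \eqref{Mg},
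$Mg\gamma^k\rho=\rho_\omega$ for all $k$. If the eigenvalues of modulus $r$
are real, then $Mg\gamma^{2k}=k^pr^{2k}(M'+o(1))$ with $M'\ne0$.
Comparing $k$ and $k+1$, we see that dilation by $r^2$ preserves $\rho_\omega$.
As $F>0$ holds $\rho_\omega$-a.s., $r^{2i\theta}=1$.
So all the numbers in (a) lie in $(\pi/\theta)\Z$, a contradiction.

(b) Put $J(u,w):=(0,u)$, and let $\widetilde V$ be spanned by the support
of $\rho$ and by $\{0\}\times V_0$. This space is invariant under $J$
and $\Gamma^\circ$. A linear map $\Lambda$ of $\widetilde V$ that commutes
with $J$ induces a map $\Lambda^0$ of the first coordinate $V_0$.
We claim that, if $\Lambda_n^0\ne0$ and the laws of $[\Lambda_n(u,w)]$
under $\rho$ are tight, then
\begin{equation}\label{bdd}
e^{-t_n(I+J)}\Lambda_n\ =\ e^{-t_n}(\Lambda_n-t_nJ\Lambda_n)
\ \mbox{ is bounded, where }t_n:=\log\|\Lambda_n^0\|.
\end{equation}
Indeed, the normalisation does not change the brackets and makes the first
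coordinate bounded. By \eqref{bracket}, the second coordinate is then tight
under $\rho$. So the normalised maps are bounded on the span of the support
of $\rho$, and hence on its image under $J$.

Apply \eqref{bdd} to $G_n$. A limit point $\widetilde M$ induces a map $M$
as above, and the law of $[\widetilde Mg(u,w)]$ is $\rho_\omega$ for all
$g\in\Gamma^\circ$. Take $\gamma$ as in (b), choose $g$ as above, and apply
\eqref{bdd} to $\Lambda_k:=\widetilde Mg\gamma^k$.
We get $\|\Lambda_k\|\le C(1+|t_k|)e^{t_k}$, so $\Lambda_k$ has growth rate
at most $r$. By semisimplicity, $\|\Lambda_k\|=O(r^k)$.
But $t_k=k\log r+O(1)$ along a subsequence, and $\|J\Lambda_k\|\ge ce^{t_k}$.
As $r\ne1$, \eqref{bdd} gives $\|\Lambda_k\|\ge c'kr^k$ along this subsequence,
a contradiction.
\end{proof}

\section{Renewal theorem and transient perpetuities}
\label{sec:ren}

We now allow an arbitrary subspace $L$.

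\begin{Theorem}\label{thm:ren}
Suppose that the matrix induced by $A$ on $V/L$ is neither lattice nor resonant.
If $L\ne\{0\}$, suppose also that $\E\kappa^2<\infty$.
Then \eqref{Bl} holds for every $v\notin L$ and every norm on $V$.

If $A$ and $v$ have non-negative entries, then non-resonance is not needed.
\end{Theorem}

For a simple top exponent, this replaces the exponential moment of \cite{BM}
by a second moment. The conditions of Theorem \ref{thm:spec} are the same
for $V$ and for $V^d$. So under these conditions, and the same moment assumption,
\eqref{Bl} also holds for $\log\|\Pi_n\|$ in any matrix norm.

\begin{proof}
By Theorem \ref{thm:main} we may assume that $L\ne\{0\}$.
Let $Y_n=\Pi_nv$, and let $\overline Y_n$ be its projection on
$L^\perp\cong V/L$. Section \ref{sec:inv} applies to the chain $\overline Y_n$.
In the non-negative case this chain stays in the projection of the orthant.
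That polyhedral cone is pointed, because $y,y'\ge0$ and $y+y'\in L$ imply $y\in L$.

The vectors $b_0:=v-\overline Y_0$ and $b_k:=A_k\overline Y_{k-1}-\overline Y_k$
lie in $L$. We have $|b_k|\le e^{\kappa_k}|\overline Y_{k-1}|$ for $k\ge1$, and
\begin{equation}\label{tele}
Y_n-\Pi_{j,n}\overline Y_j\ =\ \sum_{k=0}^j\Pi_{k,n}b_k,\quad j\le n.
\end{equation}
Choose $\delta>0$ such that the top exponent on $L$ is less than $\lambda-\delta$.
Call a time $n$ {\it $j$-good} if
\begin{equation}\label{good}
|\Pi_{k,n}b_k|\ \le\ C_0e^{2^j-\delta(n-k)/2}|\overline Y_n|
\quad\mbox{for all }k\le n.
\end{equation}
We first show that, for a suitable $C_0=C_0(v)$, the mean number of visits
of $\overline Y$ to any shell at times that are not $j$-good is at most $\psi_j$,
where $\sum_{j\ge1}2^j\psi_j<\infty$.

Fix a small $\varepsilon>0$. For a stopping time $\tau$, let $M_\tau$ be the least
$s\ge0$ such that, whenever $\tau\le k\le n$, each of
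$$
|\ell(\overline Y_n)-\ell(\overline Y_\tau)-a(n-\tau)|,\qquad \kappa_{n+1},\qquad
\log\|\Pi_{k,n}|_L\|-(\lambda-\delta)(n-k)
$$
is at most $s+\varepsilon(n-\tau)$. Then $\P\{M_\tau>s\}\le\psi(s)$, with a
decreasing integrable $\psi$ independent of $\tau$. For the first quantity
this is Lemma \ref{l:lln}, and for the second it follows from $\E\kappa^2<\infty$.
For the third, cut the product into blocks of a length $N$ with
$\E\log\|\Pi_N|_L\|<(\lambda-\delta)N$. Then use that $\sup_i(|S_i|-\varepsilon i)$
has finite mean for a centred random walk $S_i$ of finite variance \cite{KW}.
With $\Delta:=M_\tau+\varepsilon(n-\tau)$ it follows that
\begin{equation}\label{term}
\log(|\Pi_{k,n}b_k|/|\overline Y_n|)\ \le\ -\delta(n-k)+4\Delta+C(v)
\end{equation}
if $\tau<k\le n$, and also if $\tau=k=0$.

Fix a shell $\{x<\ell\le x+1\}$, and let $\tau_i$ be the first $n\ge0$ with
$\ell(\overline Y_n)>x-2^i$. Suppose that $M_{\tau_i}\le\varepsilon2^i$
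for all $i\ge j$, and let $\overline Y_n$ be in the shell.
Then $n-\tau_i\le4\cdot2^i/a$, so the corresponding $\Delta_i$ is at most
$\varepsilon(1+4/a)2^i$. Given $k\le n$, take the least $i\ge j$ for which
\eqref{term} applies with $\tau=\tau_i$. If $i=j$, the bound in \eqref{good}
follows at once. If $i>j$, then the time $\tau_{i-1}-1$ is not less than $\tau_i$
or $k-1$, and the level at this time is at most $x-2^{i-1}$. Hence
$$
2^{i-1}\ \le\ a(n-k+1)+2\Delta_i.
$$
For small $\varepsilon$ this gives $4\Delta_i\le\delta(n-k+1)/2$,
and the bound follows again. So a visit at a time that is not $j$-good
occurs with probability at most $\sum_{i\ge j}\psi(\varepsilon2^i)$.
By \eqref{visits} and the Markov property at the first such visit,
we may take $\psi_j$ to be a constant multiple of this sum.

Put $Y_n^N:=\Pi_{n-N,n}\overline Y_{n-N}$ for $n\ge N$. By \eqref{tele},
at a $j$-good time the norms of $Y_n$ and $Y_n^N$ lie between
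$|\overline Y_n|$ and $Ce^{2^j}|\overline Y_n|$, and
$$
|Y_n-Y_n^N|\ \le\ Ce^{2^j-\delta N/2}|\overline Y_n|.
$$
Classify the other times by the least $i\ge j$ for which they are $(i+1)$-good.
The mean number of visits of $Y$, or of $Y^N$, to a shell at these times
is then at most $C\sum_{i\ge j}2^i\psi_i$, uniformly in $N$.
This is small for large $j$. Therefore, for $f\in C_c(V\setminus\{0\})$,
$$
\lim_{N\to\infty}\limsup_{\lambda x\to\infty}
\Bigl|\sum_{n\ge0}\E f(e^{-x}Y_n)-\sum_{n\ge0}\E f_N(e^{-x}\overline Y_n)\Bigr|=0,
$$
where $f_N(y):=\E f(\Pi_Ny)$ for $y\in L^\perp$. The function $f_N$ is continuous,
and its suprema over shells are summable. By Theorem \ref{thm:main},
every limit point of the second sum equals
$$
\frac1a\int\!\!\int\E f(e^t\Pi_Nu)\,dt\,\nu(du)
$$
for some distribution $\nu$. If $f$ is a function $\varphi\in C_c(\R)$
of the logarithm of a norm, this is $a^{-1}\int\varphi(t)\,dt$,
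whatever $N$ and $\nu$ are.
\end{proof}

\begin{Corollary}\label{cor:transient}
Let $\lambda>0$, and let no proper affine subspace be a.s.\ invariant under
$y\mapsto Ay+B$. If the matrix
$\bigl(\begin{smallmatrix}A&B\\0&1\end{smallmatrix}\bigr)$
satisfies the conditions of Theorem \ref{thm:ren}, then
$$
\sum_{n=1}^\infty\P\{\log|D_n|\in(x,x+h]\}\ \to\ \frac h\lambda
\quad\mbox{as }x\to\infty.
$$
\end{Corollary}

For $d=1$ and positive coefficients, this limit is found in \cite[Section 5]{K2016}.

\begin{proof}
The products of the extended matrices map $v=(0,1)$ to $(X_n,1)$.
A proper invariant subspace containing $v$ would cut out a proper invariant
affine subspace of $V\times\{1\}$. So Theorem \ref{thm:ren} applies to $v$.
\end{proof}

The next two examples show that non-resonance cannot be omitted from
Theorem \ref{thm:ren} and that the order of the moment cannot be lowered.
In both, $\xi$ is uniform on $[0,2]$ and independent of $b$,
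$S_n:=\xi_1+\ldots+\xi_n$, and $\lambda=1$.

\medskip
{\bf Example 1.} Let
$J=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$ and
$G(t):=e^t(I+tJ)$. Put $x_1=16$ and $x_{j+1}=x_j^4$.
Let $b=x_j^3(I-x_jJ)$ with probability $x_j^{-1/2}$, $j\ge1$,
and let $b=0$ otherwise. Take
$$
A=\begin{pmatrix}G(\xi)&G(\xi)b\\0&G(\xi)\end{pmatrix},\qquad v=(0,0,1,0).
$$
Here $L=\{0\}$, $\kappa$ has an exponential moment, and $A$ is non-lattice
by Theorem \ref{thm:spec}(a). The upper right block of $\Pi_n$ is
$G(S_n)(b_1+\ldots+b_n)$.

Consider the times $n\sim x_j$. With probability tending to $1$, the sum
contains no term of a type above $j$ and $(1+o(1))x_j^{1/2}$ terms of type $j$.
After multiplication by $I+x_jJ$, the terms of lower types contribute
$O(x_j^{11/4})$. Hence the block equals
$x_j^{7/2}e^{x_j}(I+o(1))G(S_n-x_j)$, and
$$
\log|\Pi_nv|\ =\ y_j+\varphi(S_n-x_j)+o(1),
$$
where $y_j:=x_j+\frac72\log x_j$ and $\varphi(t):=t+\frac12\log(1+t^2)$.
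By the strong law of large numbers and \eqref{visits}, other times and
the exceptional event contribute $o(1)$ to the renewal measure near $y_j$.
Blackwell's theorem for $S_n$ now gives
$$
\sum_n\P\{\log|\Pi_nv|\in(y_j,y_j+h]\}\ \to\ \varphi^{-1}(h)\ <\ h.
$$
So \eqref{Bl} fails for a fixed vector and the Euclidean norm.

\medskip
{\bf Example 2.} Let $\log b=2^j$ with probability $j4^{-j}$, $j\ge1$,
and let $b=0$ otherwise. Let $A$ be the direct sum of $e^\xi$ and
$\bigl(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\bigr)$, and let $v=(1,0,1)$.
Then $A$ acts on $V/L$ as $e^\xi$, and $\E\kappa^p<\infty$ for all $p<2$.
We have $\Pi_nv=(e^{S_n},b_1+\ldots+b_n,1)$.
Take a large $x=2^j$ and $n\le x/4$. With probability at least $nj4^{-j}/2$,
exactly one term of the sum has type $j$ and none has a higher type.
In that case $\log|\Pi_nv|\in(x,x+1]$. So the renewal measure of $(x,x+1]$
is at least a constant multiple of $j$, and it is not even bounded.

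\section{Local subexponential asymptotics}
\label{sec:sub}

Finally, let $\lambda<0$, and let $H$ be the distribution of
$\zeta:=\log(1+\|A\|+|B|)$, with tail $\overline H$. It is
{\it strong subexponential} if its support is unbounded and
$\int_0^x\overline H(y)\overline H(x-y)\,dy\sim2\E\zeta\,\overline H(x)$.
Such a distribution is subexponential, so that
$\overline H(x+s)\sim\overline H(x)$ for each $s$; see \cite{FKZ}. Consequently,
\begin{equation}\label{Sstar}
\lim_{t\to\infty}\limsup_{x\to\infty}\frac1{\overline H(x)}
\int_t^{x-t}\overline H(y)\overline H(x-y)\,dy\ =\ 0.
\end{equation}

\begin{Theorem}\label{thm:sub}
Suppose that $\lambda=-a<0$, that $L=\{0\}$, and that $A$ is neither lattice
nor resonant. Let no proper affine subspace be a.s.\ invariant under
$y\mapsto Ay+B$. If $H$ is strong subexponential, then, for every $h>0$,
$$
\P\{\log|D_\infty|\in(x,x+h]\}\ \sim\ \frac ha\,\overline H(x)
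\quad\mbox{as }x\to\infty.
$$
\end{Theorem}

The signs of the coefficients and the dependence between $A$ and $B$ are arbitrary.
Summation gives
$\P\{|D_\infty|>x\}\sim a^{-1}\int_{\log x}^\infty\overline H(y)\,dy$.
For $d=1$, integrated asymptotics of this kind are due to
Dyszewski \cite{Dyszewski} and Korshunov \cite{K2016,K2020}, who need
subexponentiality of the integrated tail only.
The local result for the maximum of a random walk is in
Asmussen et al.\ \cite{AKKKT}.

We use the following result of Asmussen \cite{Asmussen}; see also
Foss and Zachary \cite{FZ}. Let a random walk have negative mean and a
strong subexponential right tail $\overline F$, and let $\tau$ be the first
$n\ge1$ at which it is non-positive. Then its maximum up to time $\tau$
exceeds $x$ with probability $(\E\tau+o(1))\overline F(x)$.

\begin{proof}
Let $\pi$ be the law of $D_\infty$. It gives no mass to proper affine subspaces.
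Indeed, among the affine subspaces of least dimension with positive mass,
those of maximal mass form a finite family permuted by the affine maps.
Every non-empty closed invariant set carries $\pi$, so by minimality
their pairwise intersections are empty. Two trajectories approach each other,
so the family has a single member. It is invariant and therefore equals $V$.

Let $X$ have law $\pi$ and be independent of $(A,B)$. By compactness,
the conditional probability of $|AX+B|\le\delta(\|A\|+|B|)$ given $(A,B)$
tends to $0$ uniformly as $\delta\to0$. Also $|AX+B|\le e^\zeta\max(1,|X|)$.
Hence, for all $s$ and $t>0$,
\begin{equation}\label{jump}
\P\{\log|AX+B|>x+s,\ |X|\le e^t\}\ =\ (\P\{|X|\le e^t\}+o(1))\overline H(x).
\end{equation}

Next we show that
\begin{equation}\label{upper}
\pi\{x<\log|y|\le x+1\}\ \le\ C\overline H(x).
\end{equation}
Choose $N$ with $\E\log\|\Pi_N\|<0$, and write $X_N=\Pi_NX_0+B'$.
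For a large $b$, the variable $\eta:=\log(\|\Pi_N\|+e^{-b}|B'|)$ has negative mean.
It is at most $\zeta_1+\ldots+\zeta_N$, so its tail is $O(\overline H)$.
It therefore has a majorant $\eta'$ with negative mean whose tail
is eventually a multiple of $\overline H$.
During an excursion of the chain $X_{nN}$ from the ball $\{|y|\le e^b\}$,
the process $\log|X_{nN}|-b$ is positive and is dominated by a random walk
with jumps $\eta'$. By the result quoted above, the excursion reaches
$\{\log|y|>x\}$ with probability $O(\overline H(x))$.
After a visit to $\{x<\log|y|\le x+1\}$, the same domination bounds the mean
number of further visits during the excursion by a constant.
Kac's formula, which expresses $\pi$ through excursions, gives \eqref{upper}.

Let $m_x$ be the law of $e^{-x}X$ divided by $\overline H(x)$.
By \eqref{upper}, every sequence $x\to\infty$ has a subsequence along which
$m_x$ converges vaguely on $V\setminus\{0\}$ to a bounded measure $m$.
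Let $\varphi$ be a continuous function on $V$ that equals $0$ for $|y|\le e^{-s}$
and equals a constant $c$ for $|y|\ge e^s$. By stationarity,
$$
\frac1{\overline H(x)}\E\bigl(\varphi(e^{-x}(AX+B))-\varphi(e^{-x}X)\bigr)\ =\ 0.
$$
For a large $t$, split this expression into four parts according to
the value of $\log|X|$.
\begin{enumerate}
\item[(i)] The part $\log|X|\le t$ tends to $c\,\P\{|X|\le e^t\}$, by \eqref{jump}.
\item[(ii)] The part $t<\log|X|\le x-t$ needs $\zeta\ge x-s-\log|X|$.
By \eqref{upper} and \eqref{Sstar}, it vanishes as $x\to\infty$ and then $t\to\infty$.
\item[(iii)] For almost all $t$, the part $|\log|X|-x|<t$ tends to the integral
of $\E\varphi(Ay)-\varphi(y)$ with respect to $m$ over $\{|\log|y||<t\}$.
\item[(iv)] The part $\log|X|\ge x+t$ needs either $|B|>e^x$ or
$\kappa\ge\log|X|-x-s-1$. By \eqref{upper}, its absolute value is at most
$C\P\{|X|\ge e^x\}+C\sum_{j\ge t-1}\P\{\kappa\ge j-s-1\}$.
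\end{enumerate}
Letting $x\to\infty$ and then $t\to\infty$, we obtain
\begin{equation}\label{flux}
\int(\E\varphi(Ay)-\varphi(y))\,m(dy)\ =\ -c.
\end{equation}
The case $c=0$ shows that $m$ is invariant. By Theorem \ref{thm:main},
$m=\nu(du)\,dx$ with a finite stationary measure $\nu$.
Now let $\varphi$ be a function of $\log|y|$ that increases from $0$ to $c=1$.
The left side of \eqref{flux} becomes $\int\E\log|Au|\,\nu(du)=-a\nu(\Sp)$,
so $\nu(\Sp)=1/a$. Thus every limit point $m$ gives mass $h/a$ to
$\{0<\log|y|\le h\}$ and no mass to its boundary, which proves the theorem.
\end{proof}

\end{document}
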